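\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
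\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Acrys}{\mathrm{A}_{\mathrm{crys}}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wh}{\widehat}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Comparing crystalline and de Rham cohomology without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper formal scheme over the integers of a $p$-adic field of
ramification index $e$. Abhinandan and Youcis compare the crystalline and de Rham
cohomology of a perfect complex of prismatic crystals on $X$, integrally after
$\lceil\log_p(\frac{e}{p-1})\rceil$ Frobenius twists, and rationally when the complex
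has a Frobenius structure. We show that the rational comparison needs neither twists
nor a Frobenius structure, and that it holds for the coefficient sheaves as well as
for their cohomology. For this we prove that the isocrystals attached to any perfect
prismatic crystal on a smooth formal scheme are convergent. We also show that, for
every $p$-adic field, the number of twists in the integral comparison is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p$, put $W=W(k)$ and $K_0=W[1/p]$, and let
$K$ be a totally ramified extension of $K_0$ of finite degree $e$. Choose a uniformiser
$\pi$ of $K$. Unless we say otherwise, $X$ denotes a smooth proper formal $\OK$-scheme.

On a complex disk, parallel transport identifies any two fibres of a vector bundle with
connection. On a $p$-adic disk the horizontal sections may converge only near the centre.
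The usual remedy, Dwork's trick, is to spread them out using a Frobenius structure. This
mechanism underlies the isomorphism
$\rH^i_\crys(X_k/W)\otimes_WK\simeq\rH^i_\dR(X_K/K)$ of Berthelot and Ogus \cite{BO}.
Frobenius plays the same role in its extension to stacks \cite[Appendix B]{GKP}, and in
the integral Hyodo--Kato isomorphism of Binda and Saito \cite{BiS}.

Prismatic coefficients were brought into this picture by Abhinandan and Youcis
\cite{AY}. To a perfect complex $\cE$ on the absolute prismatic site $X_\Delta$ they
attach $n$-twisted cohomology groups $\rH^{i,(n)}_\dR(\cE)$ and
$\rH^{i,(n)}_\crys(\cE)=\phi^{*n}\rH^i_\crys(X_k/W,\cE_k^\crys)$, which for $n=0$ are
the ordinary ones. Their main theorem gives isomorphisms
\begin{equation}\label{eq:AY1}\tag{1}
 \iota^{(n)}\colon\rH^{i,(n)}_\crys(\cE)\otimes_W\OK\xrightarrow{\sim}\rH^{i,(n)}_\dR(\cE),
 \qquad\text{for } n\geqslant a:=\lceil\log_p(\tfrac{e}{p-1})\rceil .
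\end{equation}
When $\cE$ is equipped with a Frobenius structure, they use it to undo the twists and obtain
\begin{equation}\label{eq:AY2}\tag{2}
 \iota_{\mathrm{BO}}\colon\rH^i_\crys(X_k/W,\cE_k^\crys)\otimes_WK\xrightarrow{\sim}
 \rH^i_\dR(X/\OK,\cE^\dR)\otimes_{\OK}K .
\end{equation}
Two questions remain:
\begin{enumerate}[label=(\Roman*)]
 \item does a comparison as in \eqref{eq:AY2} exist without a Frobenius structure?
 \item can the bound $a$ in \eqref{eq:AY1} be lowered?
\end{enumerate}
We answer the first positively and the second negatively. Here is the first answer.

\begin{thmi}[see Section \ref{s:cohomology}]\label{thm:A}
For every perfect complex $\cE$ on $X_\Delta$, every $i$ and every $n\geqslant0$, there
is an isomorphism
\[
 \beta^{(n)}\colon\phi^{*n}\rH^i_\crys(X_k/W,\cE_k^\crys)\otimes_WK\xrightarrow{\sim}
 \rH^{i,(n)}_\dR(\cE)\otimes_{\OK}K,
\]
functorial in the pair $(X,\cE)$ and compatible with long exact sequences. One has
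$\beta^{(n)}=\iota^{(n)}[1/p]$ for $n\geqslant a$, and $\beta^{(0)}=\iota_{\mathrm{BO}}$
for every Frobenius structure on $\cE$.
\end{thmi}

So the rational de Rham cohomology of an arbitrary perfect prismatic crystal has a
functorial $K_0$-structure, and is determined by the restriction of the crystal to $X_k$.
It also follows that $\iota_{\mathrm{BO}}$ does not depend on the Frobenius structure
used to define it.

Besides $\pi$, the system $(\beta^{(n)})$ depends on one choice, which we call a
\emph{path} (Definition \ref{defn:path}). It is made once and serves all $X$, $\cE$, $i$
and $n$. Theorem \ref{thm:C} below shows that, for $n<a$, no comparison in this
generality can have the boundedness one would expect from a convergent formula.

\topic{Convergence without Dwork's trick}
One would like to compare the coefficients $\cE_k^\crys$ and $\cE^\dR$ themselves. For
$e\geqslant p$ it is not clear that this makes sense: $X$ is not a PD-thickening of
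$X_k$, so a crystal on $X_k$ has no value on $X$. A \emph{convergent} isocrystal in the
sense of Ogus \cite{Og} does have one, but the standard proof of convergence is again
Dwork's trick. Our main technical result is that prismatic crystals need no such help.
Let $\bB$ be the closed unit disk over $K$, with coordinate $z$.

\begin{thmi}[see Section \ref{s:convergence}]\label{thm:B}
Let $X$ be a smooth formal $\OK$-scheme, not necessarily proper, let $\cE$ be a perfect
complex on $X_\Delta$, and let $j\in\Z$.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item The isocrystal $\cH^j(\cE_k^\crys)[1/p]$ on $X_k$ is convergent. It therefore
 defines a vector bundle with integrable connection $\cH^j_\crys$ on $X_K$.
 \item The connection on $\cH^j_\dR:=\cH^j(\cE^\dR)[1/p]$ is convergent. There is a
 vector bundle with integrable connection on $X_K\times\bB$, functorial in $\cE$, which
 restricts to $\cH^j_\crys$ at $z=0$ and to $\cH^j_\dR$ at $z=1$.
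 \item If $X$ is proper, each path determines a horizontal isomorphism
 $\cH^j_\crys\simeq\cH^j_\dR$, functorial in $\cE$.
\end{enumerate}
\end{thmi}

Convergence fails for general crystals on the crystalline site. For example, if
$e\geqslant p$, the connection $d+\pi\,dT$ on the formal affine line is nilpotent modulo
$p$ but not convergent. The extra input in the prismatic case is Galois symmetry. A
prismatic crystal gives a $q$-connection over $\Ainf$, as in \cite{MT}, and this carries
an action of $G_K$. We use that action to control the $q$-curvature at every $p$-power
root of unity, and these infinitely many divisibilities add up to almost all of the
factorials in the Taylor series.

Two known ideas enter here. Liu and Zhu \cite{LZ} deduce the nilpotence of Higgs fields
from Galois equivariance, and Di Vizio \cite{DV} deduces bounds on radii of convergence
from the unipotence of $q$-curvatures. Unipotence alone does not give the full radius,
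and Lemma \ref{lem:key} supplies the stronger statement that does.

As an application, $\beta^{(n)}$ involves no choice when $(X,\cE)$ is a fibre of a family
over a smooth formal $W$-scheme (Corollary \ref{cor:families}).

\topic{Optimality}
Our last result answers (II), and shows that the denominators in Theorem \ref{thm:A}
cannot be controlled.

\begin{thmi}[see Section \ref{s:optimal}]\label{thm:C}
Let $K$ be arbitrary, let $0\leqslant n<a$, and take $X=\Spf(\OK)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item There is a perfect prismatic $F$-crystal $\cE$ for which the $\OK$-modules
 $\rH^{0,(n)}_\crys(\cE)\otimes_W\OK$ and $\rH^{0,(n)}_\dR(\cE)$ are not isomorphic.
 \item There is an integer $s$ with the following property. Let
 $\beta_\cE\colon\rH^{0,(n)}_\crys(\cE)\otimes_WK\to\rH^{0,(n)}_\dR(\cE)[1/p]$ be any
 system of isomorphisms which is functorial in the vector bundle $\cE$. Then no single
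 power of $p$ makes $\beta_\cE$ integral for all $\cE$ of rank $s$.
\end{enumerate}
\end{thmi}

For $n=0$ and a particular $K$, the failure of the integral comparison was known from an
example of Li and Petrov \cite[Example 4.22]{AY}. Their example has constant
coefficients. Ours do not, but they cover every $K$ and every $n<a$.

We leave two points unsettled. We do not know whether Theorem \ref{thm:B}(3) holds
without properness. Also, we make $\beta^{(n)}$ compatible with all cup products only
after extending scalars to $\overline K$ (Remark \ref{rem:products}).

\topic{Global notation and conventions}
The symbols $k$, $W$, $K_0$, $K$, $e$, $\pi$, $a$ and $\bB$ keep their meaning. In addition:
\begin{itemize}[label=$\diamond$]
 \item $v$ is the valuation with $v(p)=1$, and $\phi$ denotes any Frobenius lift;
 \item $\fS=W[[u]]$ with $\phi(u)=u^p$, and $E\in W[u]$ is the minimal polynomial of $\pi$;
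 \item $S=\fS[u^{em}/m!:m\geqslant1]^\wedge_p$, and $\tilde S\supseteq S$ is defined
 likewise with $\lceil\frac e{p-1}\rceil$ in place of $e$;
 \item $A=\OK\langle z\rangle$, so that $A_K=A[1/p]$ is the ring of functions on $\bB$;
 \item $C$ is a completed algebraic closure of $K$, and $\chi\colon G_K\to\Z_p^\times$ is
 the cyclotomic character.
\end{itemize}
A \emph{perfect crystal} on $X$ is a perfect complex on $X_\Delta$. Pullbacks and
quotients of complexes are derived.

\section{Preliminaries on prismatic crystals}

This section records the known results that we use.

\begin{nota}
We call a smooth formal $\OK$-scheme $\Spf(R)$ \emph{small} if it is connected and comes
with invertible \'etale coordinates $T_1,\dots,T_d$. Then $R=R_0\otimes_W\OK$ for a unique
subring $R_0$ which is $p$-completely \'etale over
$W\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$. We set $\phi(T_i)=T_i^p$,
$\fS_R=R_0[[u]]$ and $S_R=R_0\wh\otimes_WS$.
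\end{nota}

\subsection{Descent data}\label{ss:descent}
The prism $(\fS_R,(E))$ covers the final object of the topos of $R_\Delta$. Its double
and triple self-products $\fS_R^{[1]}$ and $\fS_R^{[2]}$ are prismatic envelopes of the
diagonals, and are flat over $\fS_R$ along each projection \cite[\S3.1]{DLMS}. Hence, for
a perfect crystal $\cE$, the finite modules $\rH^j(\cE(\fS_R))$ and their double duals
carry descent data. Conversely, as $\fS_R$ is regular, a finite $\fS_R$-module with a
descent datum is the value of a perfect crystal, by flat descent
\cite[Proposition 2.7]{BS2}. This crystal is a vector bundle if the module is projective.

\subsection{The crystalline realisation}
A perfect crystal $\cE$ on a smooth formal $\OK$-scheme $X$ determines a perfect complex
$\cE^\crys$ on $(X_{p=0}/W)_\crys$ \cite[Theorem 6.4]{GR}, with the following property.
Let $P$ be a $p$-complete $p$-torsion free $\delta$-ring with a PD-ideal $J\ni p$ and a
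map $\Spec(P/J)\to X_{p=0}$. Then $(P,(p))$ is an object of $X_\Delta$ by way of
$\phi\colon P/J\to P/p$, and $\cE^\crys(P)=\cE(P,(p))$, functorially in $P$. For instance,
\begin{equation}\label{eq:Svalue}
 \cE^\crys(S_R)=\cE(\fS_R)\otimes_{\fS_R,\phi}S_R .
\end{equation}
We write $\cE_k^\crys$ for the restriction of $\cE^\crys$ to $X_k$. The de Rham
realisation $\cE^\dR$ is the value of $\cE^\crys$ on the PD-thickening $X$ of $X_{p=0}$,
with its $\OK$-linear connection.

\subsection{The twisted realisations}\label{ss:twisted}
Pushforward along a smooth proper morphism of smooth formal schemes preserves perfect
crystals and Frobenius structures \cite[Corollary 5.16 and Theorem 8.1]{GR}. For a
perfect crystal $\cV$ on $\OK$, one has \cite[Corollaries 3.6 and 3.11]{AY}
\begin{equation}\label{eq:realisations}
 \bD^{(n)}_\crys(\cV)=\phi^{*(n+1)}\cV(\fS)/u,\qquad
 \bD^{(n)}_\dR(\cV)=\phi^{*(n+1)}\cV(\fS)/E .
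\end{equation}
For $f\colon X\to\Spf(\OK)$ and $\cV=\mathrm{R}f_*\cE$, the cohomology groups of these
complexes are by definition $\rH^{i,(n)}_\crys(\cE)$ and $\rH^{i,(n)}_\dR(\cE)$. They have
the classical descriptions used in the introduction by \cite[Propositions 4.3 and 4.5]{AY}.

We view $(S,(p))$ and $(\tilde S,(p))$ as prisms over $\OK$ through
$\phi\colon\fS/E\to S/p$. Suppose that $n\geqslant a$. The composite of
$\OK\to\tilde S/p$ with the $n$-th power of Frobenius then factors through $k$, so the
crystal property for $W\to\tilde S$ gives
\begin{equation}\label{eq:constancy}
 \bD^{(n)}_\crys(\cV)\otimes_W\tilde S\simeq(\phi^{*n}\cV)(\tilde S).
\end{equation}
This is the identity at $u=0$, and it is $\iota^{(n)}$ at $u=\pi$
\cite[Construction 3.21 and Proposition 3.23]{AY}. A Frobenius structure identifies the
rational $n$-twisted realisations with the untwisted ones, and $\iota_{\mathrm{BO}}$ is
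the transport of $\iota^{(n)}[1/p]$ along these identifications \cite[Theorem 4.16]{AY}.

\section{The comparison for cohomology}\label{s:cohomology}

In this section we realise the two sides of Theorem \ref{thm:A} as fibres of one vector
bundle with connection on $\bB$, and we identify these fibres without using horizontal
sections.

\subsection{Paths}
Let $\cC$ be the abelian category of finite $A_K$-modules with a connection. Its objects
are free, because $A_K$ is a principal ideal domain and, in characteristic $0$, a nonzero
finite torsion module has no connection. So the fibre functors $\omega_0$ and $\omega_1$
at $z=0$ and $z=1$ are exact and faithful. An object is \emph{trivial} if it has a
horizontal basis.

\begin{defn}\label{defn:path}
A \emph{path} is an isomorphism of functors $\tau\colon\omega_0\to\omega_1$ on $\cC$ which
is the identity on the unit object.
\end{defn}

By functoriality, every path equals parallel transport on trivial objects.

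\begin{lem}
Paths exist.
\end{lem}
\begin{proof}
Objects of $\cC$ have finite length and its $\Hom$ spaces are finite-dimensional. For
$c\in\{0,1\}$, the exact functor $M\mapsto\omega_c(M)^\vee$ is represented by an injective
object $I_c$ of $\operatorname{Ind}(\cC)$ \cite[Chapitre II, \S4]{Ga}. As $I_c$ is a union
of objects of finite length, it is the injective hull of its socle. A simple object $M$
occurs in this socle with multiplicity
\[
 \dim_K\Hom(M,I_c)/\dim_K\operatorname{End}(M)=\operatorname{rank}(M)/\dim_K\operatorname{End}(M),
\]
which does not depend on $c$. Thus $I_0\simeq I_1$, and so $\omega_0\simeq\omega_1$.
Rescaling this isomorphism gives a path.
\end{proof}

\subsection{The connection attached to a crystal on $\OK$}

\begin{construction}
Let $\cV$ be a perfect crystal on $\OK$. Give the ring of dual numbers $S[\varepsilon]$
the Frobenius lift with $\phi(\varepsilon)=pu^{p-1}\varepsilon$. The two maps
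$S\to S[\varepsilon]$ given by $x\mapsto x$ and $x\mapsto x+\frac{dx}{du}\varepsilon$
commute with $\phi$ and agree modulo $p$ on $\phi(S)$. So they are morphisms in
$(\OK)_\Delta$ with the same target. The resulting identification of the two pullbacks of
$\cV(S)$ is the connection of $\cV^\crys$.

Sending $u$ to $\pi z$ defines maps $S\to\tilde S\to A$. Extend scalars along
$S[\varepsilon]\to A_K[\varepsilon]$, where $\varepsilon\mapsto\pi\varepsilon$. The two
corresponding maps $A_K\to A_K[\varepsilon]$ are flat, so we obtain a connection on
\[
 \bM^i(\cV):=\rH^i(\cV(S)\otimes_SA_K).
\]
The $\bM^i$ form a cohomological functor from perfect crystals on $\OK$ to $\cC$.
\end{construction}

\begin{prop}\label{prop:M}
Let $\cV$ be a perfect crystal on $\OK$ and let $n\geqslant0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item The fibres of $\bM^i(\phi^{*n}\cV)$ at $0$ and $1$ are
 $\rH^i(\bD^{(n)}_\crys(\cV))\otimes_WK$ and $\rH^i(\bD^{(n)}_\dR(\cV))[1/p]$.
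 \item If $n\geqslant a$, then $\bM^i(\phi^{*n}\cV)$ is trivial, with parallel transport
 $\iota^{(n)}[1/p]$.
 \item If $\cV$ has a Frobenius structure, then $\bM^i(\cV)$ is trivial, with parallel
 transport $\iota_{\mathrm{BO}}$.
\end{enumerate}
\end{prop}
\begin{proof}
All the $\bM^i$ are free, so taking fibres commutes with cohomology. Thus (1) follows from
\eqref{eq:Svalue} and \eqref{eq:realisations}. The connection may equally be defined
using the two maps $\tilde S\to\tilde S[\varepsilon]$. These agree on $W$, so the
trivialisation \eqref{eq:constancy} is horizontal, which proves (2). Evaluating a
Frobenius structure on $S$ and $S[\varepsilon]$ gives horizontal isomorphisms
$\bM^i(\phi^{*n}\cV)\simeq\bM^i(\cV)$. Their fibres are the identifications used to
define $\iota_{\mathrm{BO}}$. So (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix a path $\tau$, and let $\beta^{(n)}$ be its value on
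$\bM^i(\phi^{*n}\mathrm{R}f_*\cE)$. Morphisms of pairs and boundary maps induce morphisms
in $\cC$, so they commute with $\beta^{(n)}$. The other assertions are Proposition
\ref{prop:M}.
\end{proof}

\begin{rem}\label{rem:products}
Cup products also induce morphisms in $\cC$. We have $\tau_{M\otimes M'}=\tau_M\otimes\tau_{M'}$
whenever $M'$ is trivial, so $\beta^{(n)}$ respects cup products in which one factor has a
Frobenius structure. The tensor isomorphisms $\omega_0\to\omega_1$ form a torsor under an
affine group scheme, and such a torsor has a $\overline K$-point \cite[Theorem 1.1]{Wi}.
Using that point in place of $\tau$ gives a version of Theorem \ref{thm:A} over
$\overline K$ which respects all cup products.
\end{rem}

\section{Convergence and the comparison for coefficients}\label{s:convergence}

In this section we prove Theorem \ref{thm:B}. We first bound the Taylor series of a vector
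bundle, and then use the bound to glue local families over $\bB$.

\subsection{The growth of Taylor series}

\begin{thm}\label{thm:growth}
Let $\Spf(R)$ be small, and let $\cE$ be a vector bundle on $R_\Delta$ with $\cE(\fS_R)$
free of rank $r\geqslant1$. Let $T$ be one of the coordinates, and let $\nabla$ be the
action of $\partial/\partial T$ on $N_S=\cE^\crys(S_R)$. Then, for all $m\geqslant1$,
\[
 p^{(r^2-1)\lfloor\log_pm\rfloor}\,\nabla^m(N_S)\subseteq m!\,N_S .
\]
\end{thm}

If $R'$ is a connected factor of $R\wh\otimes_WW(\overline k)$, then $S_R/p\to S_{R'}/p$ is
injective. We may therefore assume that $k$ is algebraically closed, and we do so
throughout this subsection.

\begin{nota}
Let $q\in\Ainf=\Ainf(\cO_C)$ be the Teichm\"uller lift of a compatible system of primitive
$p$-power roots of unity. Put $\mu=q-1$ and $\xi=\mu/\phi^{-1}(\mu)$. For $s\geqslant1$ put
\[
 \xi_s=\phi^s(\xi)=(q^{p^s}-1)/(q^{p^{s-1}}-1),
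\]
which lies in $p\Acrys$. Set $B=R_0\wh\otimes_W\Ainf$ and
$B_\crys=R_0\wh\otimes_W\Acrys$. They are completed direct sums of copies of $\Ainf$ and
$\Acrys$. Sending $u$ to $[\pi^\flat]$ defines maps $\fS_R\to B$ and $S_R\to B_\crys$.
The second is injective modulo $p$, because $\fS\to\Ainf$ is faithfully flat and
PD-envelopes commute with flat base change.
\end{nota}

\begin{construction}
As $B/\xi=R\wh\otimes_{\OK}\cO_C$, the prism $(B,(\xi))$ is an object of $R_\Delta$. The
group $G_K$ acts on this object through $\Ainf$. For $c\in\Z_p$ it also has the
$\Ainf$-linear automorphism $\gamma^c$ which is trivial modulo $q^c-1$, sends $T$ to
$q^cT$, and fixes the other coordinates. We have $g\gamma^cg^{-1}=\gamma^{c\chi(g)}$ for
$g\in G_K$. These automorphisms act semilinearly on the free $B$-module $N=\phi^*\cE(B)$,
and on
\[
 N_\crys:=N\otimes_BB_\crys=\cE^\crys(B_\crys)=N_S\otimes_{S_R}B_\crys .
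\]
We extend $\nabla$ to $N_\crys$ by $\Acrys$-linearity and continuity. We write
$\gamma=\gamma^1$ and
\[
 \Pi_m=(\gamma-1)(\gamma-q)\cdots(\gamma-q^{m-1}).
\]
\end{construction}

The next lemma is the usual passage between $q$-connections and connections over $\Acrys$
(cf.\ \cite[\S12]{BMS} and \cite{MT}).

\begin{lem}\label{lem:q}
Each $\gamma^c$ is trivial on $N/\mu N$. On $N_\crys$ one has $\Pi_m=\mu^mT^m\nabla^mV_m$
for an $\Acrys$-linear automorphism $V_m$.
\end{lem}
\begin{proof}
Since $\mu^{p-1}\equiv\xi_1$ modulo $p$, the element $\mu^{p-1}/p$ lies in $\Acrys$. Both it
and $\mu$ are in the PD-ideal $\ker\theta$, so the ideal $\mathfrak a$ that they generate is
nilpotent modulo $p$. As $v(i!)\leqslant\lfloor\frac{i-1}{p-1}\rfloor$, the elements
$\mu^{i-1}/i!$ with $i\geqslant2$ lie in $\mathfrak a$ and tend to $0$.

Put $\vartheta=T\nabla$, so that $T^i\nabla^i=\vartheta(\vartheta-1)\cdots(\vartheta-i+1)$.
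The Taylor formula for the crystal $\cE^\crys$ gives
\[
 \gamma^c=\sum_{i\geqslant0}\frac{(q^c-1)^i}{i!}\,\vartheta(\vartheta-1)\cdots(\vartheta-i+1)
 \qquad\text{on }N_\crys .
\]
So for $x\in N$, the coordinates of $(\gamma^c-1)x$ in a topological $\Ainf$-basis lie in
$\Ainf\cap\mu\Acrys$. They are killed by $\theta\circ\phi^j$ for all $j\geqslant0$, and hence
lie in $\mu\Ainf$ by \cite[Proposition 5.1.3]{Fo}. Their quotients by $\mu$ still tend to
$0$, as $(p,\mu)$ is a regular sequence generating an ideal of definition. This proves the
first claim.

Multiplying the formula for $\gamma$ by $q^{-j}=(1+\mu)^{-j}$ replaces $\vartheta$ by
$\vartheta-j$. Therefore
\[
 \gamma-q^j=q^j\mu\,(\vartheta-j)\Big(1+\sum_{i\geqslant2}\frac{\mu^{i-1}}{i!}
 (\vartheta-j-1)\cdots(\vartheta-j-i+1)\Big).
\]
The last factor is the identity modulo $(p,\mathfrak a)$, so it is invertible. All factors
commute, and the product over $0\leqslant j<m$ gives the second claim.
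\end{proof}

We now use the Galois action.

\begin{lem}\label{lem:key}
Let $s\geqslant1$ and put $m_s=\max\{0,\lfloor m/p^s\rfloor-(r^2-1)\}$. Then
$\Pi_m(N)\subseteq\xi_s^{m_s}N$.
\end{lem}
\begin{proof}
The ring $\cO_s=\Ainf/\xi_s$ is $G_K$-equivariantly isomorphic to $\cO_C$, and the image
$\zeta$ of $q$ in it is a primitive $p^s$-th root of unity. Let $\wh B$ and $\wh N$ be the
$\xi_s$-adic completions of $B[1/p]$ and $N[1/p]$. The element $t=\log(q^{p^s})$ is a
nonzerodivisor generating $\xi_s\wh B$, and $g(t)=\chi(g)t$.

\smallskip\noindent\emph{Step 1: a Galois-invariant operator.}
Put $\Theta=\gamma^{p^s}-1$. On $N/\xi_s$ the operator $\gamma-1$ is divisible by $\zeta-1$,
by Lemma \ref{lem:q}. For $1\leqslant i\leqslant p^s$ we have
$v\big(\binom{p^s}{i}(\zeta-1)^i\big)\geqslant\frac p{p-1}$, so $\Theta$ has norm at most
$|p|^{p/(p-1)}$ on $N/\xi_s$. Hence $U=\sum_{i\geqslant1}(-\Theta)^{i-1}/i$ converges
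$p$-adically on each quotient $\wh N/t^J$. It is bijective on $\wh N$, because it commutes
with $t$ and $U-1$ has norm less than $1$ modulo $t$.

The same estimates hold for every $\gamma^c$. The map $c\mapsto\log\gamma^{p^sc}$ is additive
and bounded on each $\wh N/t^J$, so it is $\Z_p$-linear. It follows that the operator
\[
 \Xi:=t^{-1}\log\gamma^{p^s}=t^{-1}\Theta U\qquad\text{on }\wh N[1/t]
\]
commutes with $G_K$. It also commutes with $t$, $\gamma$, $U$ and $\Ainf$. The formula
$\log\gamma^{p^s}=\lim_jp^{-j}(\gamma^{p^{s+j}}-1)$ shows that $\Xi$ satisfies the Leibniz
rule for the derivation $\Xi$ of $\wh B[1/t]$ defined in the same way. This derivation
preserves $\wh B$, since $\gamma^{p^s}$ is trivial on $B/\xi_s$.

\smallskip\noindent\emph{Step 2: the powers of $\Xi$ have bounded poles.}
Let $\nu(i)$ be the least integer $\nu\geqslant0$ with $\Xi^i\wh N\subseteq t^{-\nu}\wh N$.
Then $\nu(0)=0$ and $\nu(i+1)\leqslant\nu(i)+1$. We claim that $\nu(i)\leqslant r^2-1$ for
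all $i$.

Suppose not. For $0\leqslant l\leqslant r^2$, let $i_l$ be the least $i$ with
$\nu(i)\geqslant l$, so that $\nu(i_l)=l$. The operator $t^l\Xi^{i_l}$ preserves $\wh N$ and
induces a nonzero operator $\Psi_l$ on $\wh N/t$. For $b\in\wh B$ and $x\in\wh N$ we have
\[
 t^l\Xi^{i_l}(bx)=\sum_j\binom{i_l}{j}\,\Xi^j(b)\;t^l\Xi^{i_l-j}(x),
\]
and the terms with $j\geqslant1$ lie in $t\wh N$ by the minimality of $i_l$. So $\Psi_l$ is
$\wh B/t$-linear. Moreover $g\Psi_lg^{-1}=\chi(g)^l\Psi_l$.

Let $L$ be the completion of $\operatorname{Frac}(R_0)$ for the $p$-adic valuation, and put
$L_s=L\wh\otimes_{K_0}\cO_s[1/p]$. Finite extensions of $K_0$ are defined by Eisenstein
polynomials, which remain irreducible over $L$. Thus $L_s$ is the completion of an algebraic
extension of $L$, and so a field. It contains $\wh B/t$. As a $G_K$-module it is a completed
direct sum of copies of $C$. By Tate's theorem that $C(l)^{G_K}=0$ for $l\neq0$
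\cite[\S3.3]{Ta}, it has no nonzero element on which $G_K$ acts through $\chi^l$ with
$l\ne0$.

The $r^2+1$ matrices $\Psi_l$ are linearly dependent over $L_s$. Choose a relation
$\sum b_l\Psi_l=0$ with as few terms as possible, scaled so that some $b_{l_0}$ equals $1$.
Applying $g$ and using minimality gives $g(b_l)=\chi(g)^{l_0-l}b_l$. Hence $b_l=0$ for
$l\ne l_0$, and $\Psi_{l_0}=0$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 3: conclusion.}
By Step 2, the $\Ainf[\gamma]$-module $\Lambda=\sum_{i\geqslant0}\Xi^i\wh N$ satisfies
$\wh N\subseteq\Lambda\subseteq t^{-(r^2-1)}\wh N$. As $\Theta=t\,\Xi U^{-1}$, we have
$\Theta\Lambda\subseteq t\Lambda$. A product of $p^s$ consecutive factors $\gamma-q^j$ is
congruent to $\Theta$ modulo $\xi_s\Ainf[\gamma]$, so it also maps $\Lambda$ into $t\Lambda$.
Therefore $\Pi_m\Lambda\subseteq t^{\lfloor m/p^s\rfloor}\Lambda$, and
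$\Pi_m(N)\subseteq t^{m_s}\wh N$. The lemma follows because $N/\xi_s^{m_s}$ is $p$-torsion
free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Lemma \ref{lem:q} gives $\Pi_m(N)\subseteq\mu^mN$. The elements $\mu$ and $\xi_{s'}$ with
$s'\neq s$ are nonzero in $\cO_s$, so they are nonzerodivisors on $N$ modulo any power of
$\xi_s$. With Lemma \ref{lem:key} we obtain
\[
 \Pi_m(N)\subseteq\mu^m\prod_{s\geqslant1}\xi_s^{m_s}\cdot N\subseteq\mu^mp^{m'}N_\crys,
 \qquad m':=\sum_{s\geqslant1}m_s .
\]
Legendre's formula gives $m'\geqslant v(m!)-(r^2-1)\lfloor\log_pm\rfloor$. As $\Acrys$ is a
domain, we may cancel $\mu^m$ in Lemma \ref{lem:q}, and find that $\nabla^mV_m$ maps $N$ into
$p^{m'}N_\crys$. Now $N$ generates $N_\crys$ topologically over $\Acrys$, and $V_m$ is
bijective. So $\nabla^m(N_\crys)\subseteq p^{m'}N_\crys$. Finally, $N_S\to N_\crys$ is
injective modulo every power of $p$.
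\end{proof}

\subsection{The family over the disk}
From now on $k$ is again arbitrary. Let $\Spf(R)$ be small, and let $H$ be a finite
$R\langle z\rangle[1/p]$-module with an integrable $K$-linear connection. Such a module is
projective. We call $H$ \emph{relatively convergent} if, for all $x\in H$ and $\eta<1$,
\[
 \big\|\nabla_{T_1}^{m_1}\cdots\nabla_{T_d}^{m_d}(x)/m_1!\cdots m_d!\big\|\;\eta^{m_1+\dots+m_d}
 \longrightarrow0 .
\]
There is no condition in the $z$-direction. Equivalently, the Taylor isomorphism extends
from the formal neighbourhood of the diagonal of $\Spf(R\langle z\rangle)$ over $A$ to its
tube (cf.\ \cite[\S2.2]{Be} and \cite[\S2]{Og}). So the notion does not depend on the
coordinates. The extension is horizontal, also in the $z$-direction, and satisfies the
cocycle condition, because both identities hold on formal neighbourhoods by integrability.
Consequently, the pullbacks of $H$ along two $A$-algebra maps that agree modulo $\pi$ are
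identified, horizontally and transitively.

\begin{construction}
Let $\cE$ be a perfect crystal on $R$, and fix $j$. Let $\kappa\colon\OK/p\to A/p$ be the
$k$-algebra map sending $\pi$ to $\pi z$. Tensoring it with $R_0$ gives a map
$h\colon R/p\to R\langle z\rangle/p$, which depends on the coordinates. Define
\[
 \bH_h:=\rH^j\big((h^*\cE^\crys)(R\langle z\rangle)\big)[1/p].
\]
This is a finite module with an integrable $K$-linear connection. It is projective for every
$j$, so its formation commutes with base change.
\end{construction}

\begin{prop}\label{prop:relconv}
The module $\bH_h$ is relatively convergent.
\end{prop}
\begin{proof}
The $R_0$-linear PD-morphism $S_R\to R\langle z\rangle$ with $u\mapsto\pi z$ lifts $h$. The
composite $\fS_R\xrightarrow{\phi}\fS_R\to R\langle z\rangle[1/p]$ is flat: $\phi$ is flat,
and the second map is restriction to the affinoid $|u|\leqslant|\pi|$ over $K$. By
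\eqref{eq:Svalue}, $\bH_h$ is the base change of $M=\rH^j(\cE(\fS_R))$ along this composite,
and its connection is induced by the descent datum on $M$.

As $\bH_h$ is reflexive, the map $M\to M^{\vee\vee}$ becomes an isomorphism after this flat
base change. So we may assume that $M$ is reflexive. Then $M$ is free at the prime $(p,u)$,
whose local ring is regular of dimension two. Hence $M$ becomes free over $\fS_{R'}$ for some
dense affine open $\Spf(R')\subseteq\Spf(R)$, where it defines a vector bundle on $R'_\Delta$
by \S\ref{ss:descent}. By Theorem \ref{thm:growth}, the norms of the $A$-linear operators
$\nabla_{T_i}^m/m!$ on the restriction of $\bH_h$ to $R'$ grow at most polynomially in $m$.
The restriction map $R\langle z\rangle\to R'\langle z\rangle$ is an isometry and $\bH_h$ is a
summand of a free module, so the same growth bound holds on $\bH_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
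On a small open $\Spf(R)$, the fibre of $\bH_h$ at $z=0$ is
$\rH^j(\cE_k^\crys(R_0))\otimes_WK$, and its fibre at $z=1$ is $\rH^j(\cE^\dR(R))[1/p]$. Both
connections are convergent by Proposition \ref{prop:relconv}. This proves (1) and the first
claim of (2).

We next glue the $\bH_h$. The linearisation $R/p\otimes_\kappa A/p\to R\langle z\rangle/p$ of
$h$ is an isomorphism, and it is the identity modulo $\pi$. So if $h'$ comes from other
coordinates on $R$, then by smoothness $h'=g\circ h$ for an $A$-algebra automorphism $g$ of
$R\langle z\rangle$. Here $g$ is unique modulo $p$ and trivial modulo $\pi$. The crystal
property and relative convergence give horizontal isomorphisms
\[
 \bH_{h'}\simeq g^*\bH_h\simeq\bH_h .
\]
The transition isomorphism of a crystal between two maps that agree modulo $p$ is itself
given by the Taylor series. Hence the composite does not depend on $g$. It satisfies the
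cocycle condition, by transitivity of Taylor isomorphisms. We obtain a vector bundle $\bH$
with integrable connection on $X_K\times\bB$.

At $z=1$ the map $g$ is trivial modulo $p$, so the gluing is that of $\cH^j_\dR$. At $z=0$
the gluing is the one which defines the value of a convergent isocrystal on $X$. Thus
$\bH_0=\cH^j_\crys$ and $\bH_1=\cH^j_\dR$, which proves (2).

Now let $X$ be proper, and let $\mathcal G$ be any vector bundle with integrable connection
on $X_K$. Let $\Phi^i(\mathcal G)$ be the $i$-th de Rham cohomology group, relative to $\bB$,
of $\mathcal Hom(\mathrm{pr}^*\mathcal G,\bH)$. It is a finite $A_K$-module by Kiehl's
finiteness theorem, and $\nabla_z$ gives it a connection. So it is an object of $\cC$. In
particular $\Phi^1(\mathcal G)$ is torsion free, and the long exact sequence for
multiplication by $z-c$ yields
\[
 \omega_c(\Phi^0(\mathcal G))=\Hom_\nabla(\mathcal G,\bH_c),\qquad c\in\{0,1\}.
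\]
A path therefore gives bijections
$\Hom_\nabla(\mathcal G,\bH_0)\simeq\Hom_\nabla(\mathcal G,\bH_1)$, functorial in
$\mathcal G$ and $\cE$. Yoneda's lemma now gives (3).
\end{proof}

\begin{cor}\label{cor:families}
Let $Z$ be a smooth formal $W$-scheme, let $g\colon Y\to Z$ be smooth and proper, and let
$\mathcal F$ be a perfect crystal on $Y$. If $(X,\cE)$ is the fibre of $(Y,\mathcal F)$ at a
point $y\in Z(\OK)$, then for all $n\geqslant0$ the isomorphism $\beta^{(n)}$ is given by a
convergent Taylor series on $Z$. It depends neither on the path nor on $\pi$.
\end{cor}
\begin{proof}
We may assume that $Z=\Spf(R_0)$ is small. Put $\mathcal G=\phi^{*n}\mathrm{R}g_*\mathcal F$,
so that $y^*\mathcal G=\phi^{*n}\mathrm{R}f_*\cE$. By Theorem \ref{thm:B} over $W$, the modules
$H^i=\rH^i(\mathcal G^\crys(R_0))[1/p]$ are projective with convergent connections. Lift
$\kappa\circ y\colon R_0/p\to A/p$ to $\psi\colon R_0\to A$. Then
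$\bM^i(y^*\mathcal G)=\psi^*H^i$. Modulo $\pi$, the map $\psi$ agrees with any lift
$\psi_0\colon R_0\to W$ of the $k$-point underlying $y$. So $\psi^*H^i$ is trivial, and its
parallel transport is the Taylor isomorphism $\psi_0^*H^i\otimes_{K_0}K\simeq y^*H^i$.
\end{proof}

\section{Optimality of the number of twists}\label{s:optimal}

In this section we prove Theorem \ref{thm:C}. We construct ideal sheaves on $(\OK)_\Delta$
with boundedly many generators which are much smaller at the crystalline point than at the
twisted de Rham point. Fix $n<a$. This means that
\[
 \rho:=v(\pi^{p^{n+1}})=p^{n+1}/e\quad\text{is less than}\quad\sigma_0:=p/(p-1).
\]
In particular $e\geqslant2$.

\subsection{A ring of differential operators}

\begin{nota}
Let $\fm=(p,u)\subset\fS$ and $\partial=d/du$. Let $\fT=\fS^{[1]}$, with projections
$p_1,p_2\colon\fS\to\fT$, and put $u_i=p_i(u)$. So $\fT$ is the completed $\delta$-ring obtained
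from $W[[u_1,u_2]]$ by adjoining $w=(u_2-u_1)/E(u_1)$. We regard it as an $\fS$-module through
$p_1$, and set $\cD=\Hom_\fS(\fT,\fS)$.

For $D,D'\in\cD$, let $D\otimes D'$ be the functional
$x\otimes x'\mapsto\langle D,x\,p_2\langle D',x'\rangle\rangle$ on
$\fS^{[2]}=\fT\wh\otimes_\fS\fT$. The product $DD'=(D\otimes D')\circ p_{13}$ makes $\cD$ a ring
containing $\fS$. It acts on $\fS$ by $Df=\langle D,p_2f\rangle$. From $u_2-u_1=Ew$ we get
\begin{equation}\label{eq:commutator}
 Du-uD\in E\cD .
\end{equation}
Finally, let $S_1\subset K_0[[u]]$ be the $p$-adic completion of
$W[u,(u^e/p)^m/m!:m\geqslant1]$. It is a $\delta$-ring containing $\fS$, since $\phi$ and the
$p$-th power map both send each generator $(u^e/p)^m/m!$ into $pS_1$.
\end{nota}

Part (3) of the next lemma reflects the description of Hodge--Tate crystals by a Sen operator
(cf.\ \cite{BL}).

\begin{lem}\label{lem:D}
There are elements $D_0,D_1,\dots$ with $\cD=\prod_{d\geqslant0}\fS D_d$ and the following
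properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item Each $D\in\cD$ acts on $\fS$ as $\sum_{b\geqslant0}c_b(D)(p\partial)^b$ with
 $c_b(D)\in S_1$.
 \item One has $c_b(D_d)=0$ for $b<d$. The constant term $c_b(D_d)(0)$ is $1$ for $b=d$, and $0$
 otherwise.
 \item The map $D\mapsto\sum_b(c_b(D)(0)\bmod p)\,x^b$ is a surjective ring homomorphism
 $\cD\to k[[x]]$ with kernel $\fm\cD$.
\end{enumerate}
\end{lem}
\begin{proof}
We use twice that an element $y$ of a $p$-torsion free $\delta$-$\Z_p$-algebra has all divided
powers as soon as $\phi(y)$ is divisible by $p$ \cite[Lemma 2.35]{BS1}.

By base change for prismatic envelopes \cite[Proposition 3.13]{BS1}, $\fT_0=\fT/u_1$ is the
completed $\delta$-ring obtained from $W[[u_2]]$ by adjoining $y=u_2/p$. Here
$\phi(y)=p^{p-1}y^p$, so $y$ has divided powers. The same formula defines a Frobenius lift on
$W[y^j/j!]^\wedge_p$, so $\fT_0$ equals this ring. By induction on $i$, the image of $\delta^i(w)$
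in $\fT_0$ is $y^{p^i}/p^i!$ times a unit of $W$. For $j=\sum j_ip^i$ with $0\leqslant j_i<p$, let
$w_j$ be the $W^\times$-multiple of $\prod_i\delta^i(w)^{j_i}$ with image $y^j/j!$. By flatness and
completeness, the $w_j$ form a topological $\fS$-basis of $\fT$. Let $(D_d)$ be the dual basis.

Taylor's formula gives the expansion in (1), with
$c_b(D)=\langle D,(u_2-u_1)^b\rangle/p^bb!$. As $E\in pS_1$, the $p$-torsion free $\delta$-ring
$\fT\wh\otimes_\fS S_1$ contains $y'=(u_2-u_1)/p$. The element
$\phi(y')=((u_1+py')^p-u_1^p)/p$ is divisible by $p$. So $y'$ has divided powers, and
$c_b(D)\in S_1$.

In $\fT\otimes_\fS\operatorname{Frac}(\fS)$, each $w_j$ is a polynomial in $u_2$ of degree at most
$j$. Being linearly independent, $w_0,\dots,w_b$ span all polynomials of degree at most $b$. This
gives the vanishing in (2). The constant terms are read off in $\fT_0$.

By (2), the map in (3) is surjective with kernel $\prod_d\fm D_d=\fm\cD$. To see that it is
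multiplicative, view $\fT_0$ inside $K_0[[u]]$ by $y=u/p$. Since $e\geqslant2$, every $c\in S_1$
satisfies $c\equiv c(0)$ modulo $p\fT_0$. The reduction $\overline D\colon\fT_0\to W$ of $D$ extends
$f\mapsto(Df)(0)$ and sends $y^b/b!$ to $c_b(D)(0)$. Hence
\[
 c_b(DD')(0)=\overline D\Big(\sum_{i\leqslant b}c_i(D')\frac{y^{b-i}}{(b-i)!}\Big)
 \equiv\sum_{i\leqslant b}c_i(D')(0)\,c_{b-i}(D)(0)\pmod p.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bundles}
Let $G\in\mathrm M_s(\fS)$ be nilpotent modulo $\fm$. There is a vector bundle $\cV_G$ on
$(\OK)_\Delta$, with a basis $\mathbf v=(v_1,\dots,v_s)^t$ of $\cV_G(\fS)$, such that every
solution $\mathbf f\in\fS^s$ of $D_1\mathbf f=G\mathbf f$ defines a morphism $\cV_G\to\cO$ by
$\mathbf v\mapsto\mathbf f$.
\end{prop}
\begin{proof}
Consider the map of row vectors
\[
 \cD^s\oplus\fS^s\longrightarrow\cD^s,\qquad(P,b)\longmapsto P(D_1-G)+b .
\]
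By the definition of the product, it is the transpose of an $\fS$-linear map
$\psi\colon\fT^s\to\fT^s\oplus\fS^s$. Modulo $\fm$ it is bijective, since one can divide with
remainder by $x-\overline G$ in $k[[x]]^s$ when $\overline G$ is nilpotent. So $\psi$ is bijective
modulo $\fm$, and hence bijective.

Therefore the left $\cD$-module $V=\cD^s/\cD^s(D_1-G)$ is free over $\fS$ on the classes
$\mathbf v$ of the standard vectors. The projection $\cD^s\to V=\fS^s$ is a component of the
transpose of $\psi^{-1}$. So there is $\Omega\in\mathrm M_s(\fT)$ with
$D\mathbf v=\langle D,\Omega\rangle\mathbf v$ for all $D$. The identity $1\cdot\mathbf v=\mathbf v$
says that $\Omega$ is the identity on the diagonal. The identities
$(DD')\mathbf v=D(D'\mathbf v)$ say that $p_{13}\Omega=p_{23}\Omega\cdot p_{12}\Omega$, because the
functionals $D\otimes D'$ separate the elements of $\fS^{[2]}$. Restricting to $u_3=u_1$ shows that
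$\Omega$ is invertible. Thus $p_2^*\mathbf v\mapsto\Omega\,p_1^*\mathbf v$ is a descent datum, and it
defines $\cV_G$.

If $D_1\mathbf f=G\mathbf f$, then $\mathbf v\mapsto\mathbf f$ is $\cD$-linear. So
$\langle D,p_2\mathbf f\rangle=\langle D,\Omega\rangle\mathbf f$ for all $D$, that is,
$p_2\mathbf f=\Omega\,p_1\mathbf f$.
\end{proof}

\subsection{Ideals with few generators}
Fix a real number $\sigma$ with $\sqrt{\rho\sigma_0}<\sigma<\sigma_0$.

\begin{prop}\label{prop:ideals}
There are constants $r$ and $C_0$, and for every $m\geqslant1$ an $\fm$-primary $\cD$-stable ideal
$J_m\subset\fS$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item $u^j\in J_m$ whenever $j\sigma\geqslant m+C_0$;
 \item $v(f(0))\geqslant m\sigma/\sigma_0$ for all $f\in J_m$;
 \item $J_m$ is generated by at most $r+1$ elements.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cO_\sigma$ be the Banach algebra of series $f=\sum f_ju^j\in K_0[[u]]$ with
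$v(f_j)+j\sigma\to\infty$, and put $v_\sigma(f)=\min_j(v(f_j)+j\sigma)$. The numbers
$\lambda_b=v(p^bb!)$ satisfy
\[
 \lambda_b\leqslant b\sigma_0,\qquad\lambda_b/b\to\sigma_0,\qquad
 \lambda_{b+d}\geqslant\lambda_b+\lambda_d .
\]
So $C_0:=\max_{b\geqslant0}(b\sigma-\lambda_b)$ is finite and nonnegative. As
$e\sigma>e\rho\geqslant p\geqslant\sigma_0$, we have $v_\sigma\geqslant0$ on $S_1$. The operator
$(p\partial)^b$ raises $v_\sigma$ by at least $\lambda_b-b\sigma$. By Lemma \ref{lem:D}, every
$D\in\cD$ therefore extends to $\cO_\sigma$, and
\begin{equation}\label{eq:norms}
 v_\sigma(Df)\geqslant v_\sigma(f)-C_0,\qquad
 v_\sigma(D_df)\geqslant v_\sigma(f)+\lambda_d-d\sigma-C_0 .
\end{equation}

Choose $r$ with $\lambda_r-r\sigma>2C_0+\sigma$, and put $\Sigma f=(f-f(0))/u$. Then $D_r\Sigma$
raises $v_\sigma$ by at least a constant greater than $C_0$. So
\[
 \ell(f):=\sum_{i\geqslant0}\big((D_r\Sigma)^if\big)(0)
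\]
is a linear form on $\cO_\sigma$ with $\ell(1)=1$, and for $f\neq0$ it satisfies
\begin{equation}\label{eq:ell}
 \ell(uf)=\ell(D_rf),\qquad v(\ell(f)-f(0))>v_\sigma(f)+C_0,\qquad v(\ell(f))\geqslant v_\sigma(f).
\end{equation}
Define
\[
 J_m=\{f\in\fS:\ell(Df)\in p^mW\text{ for all }D\in\cD\}.
\]
This is a proper $\cD$-stable ideal containing $p^m$. Property (1) follows from \eqref{eq:norms} and
\eqref{eq:ell}, and so $J_m$ is $\fm$-primary.

For (2), let $0\neq f\in J_m$ and choose $d$ with $v_\sigma(f)=v(f_d)+d\sigma$. Put $g=D_df$. Then
$g(0)=p^dd!f_d$ by Lemma \ref{lem:D}(2), and $v_\sigma(g)\geqslant v(g(0))-C_0$ by \eqref{eq:norms}.
So $v(\ell(g))=v(g(0))$ by \eqref{eq:ell}. Hence
\[
 m\leqslant v(f_d)+\lambda_d\leqslant\frac{\sigma_0}{\sigma}\big(v(f_d)+d\sigma\big)
 =\frac{\sigma_0}{\sigma}\,v_\sigma(f)\leqslant\frac{\sigma_0}{\sigma}\,v(f(0)).
\]

For (3), put $Q=\fS/J_m$ and let $f\in Q$ be killed by $\fm$. The submodule $Q'=\cD f$ is killed by
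$p$. By \eqref{eq:commutator} we have $uQ'\subseteq EQ'\subseteq u^2Q'$, so $uQ'=0$ by Nakayama's
lemma. Thus $D\mapsto\ell(Df)\in p^{m-1}W/p^mW$ is a $k$-linear form on $\cD/\fm\cD=k[[x]]$. It
vanishes on $x^rk[[x]]$, because $\ell(D_rDf)=\ell(uDf)=0$. By the definition of $J_m$, it is zero
only if $f=0$. So the socle of $Q$, which is $\operatorname{Tor}^\fS_2(Q,k)$, has dimension at most
$r$. The alternating sum of the Betti numbers of $Q$ is zero, so
$J_m/\fm J_m=\operatorname{Tor}_1^\fS(Q,k)$ has dimension at most $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mathbf f$ be a minimal system of generators of $J_m$, and write $D_1\mathbf f=G\mathbf f$. By
Lemma \ref{lem:D}(3), $J_m/\fm J_m$ is a $k[[x]]$-module of finite length, so $G$ is nilpotent modulo
$\fm$. After padding $\mathbf f$ and $G$ with zeros, we may assume that they have size $s=r+1$.
Proposition \ref{prop:bundles} gives a morphism $\alpha\colon\cV_G\to\cO$ whose image on $\fS$ is
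$J_m$.

Let $h_\crys$ and $h_\dR$ be the valuations of the ideals obtained from $\phi^{n+1}(J_m)$ by setting
$u=0$ and $u=\pi$. Proposition \ref{prop:ideals} gives
\[
 h_\crys\geqslant\frac{\sigma}{\sigma_0}\,m,\qquad
 h_\dR\leqslant\rho\Big\lceil\frac{m+C_0}{\sigma}\Big\rceil .
\]
Since $\sigma^2>\rho\sigma_0$, the difference $h_\crys-h_\dR$ tends to infinity with $m$.

(1) The cokernel $\fS/J_m$ of $\alpha$ inherits a descent datum, so it defines a perfect crystal $\cE$
by \S\ref{ss:descent}. Both $\cE$ and $\phi^*\cE$ vanish after inverting the prismatic ideal, so the
zero map is a Frobenius structure. By \eqref{eq:realisations}, the modules
$\rH^{0,(n)}_\crys(\cE)\otimes_W\OK$ and $\rH^{0,(n)}_\dR(\cE)$ have lengths $eh_\crys$ and $eh_\dR$.
These differ for large $m$.

(2) Take $\cE=\cV_G^\vee$, with the section $\alpha^\vee\colon\cO\to\cE$ whose coordinates are
$\mathbf f$. All coordinates of its crystalline realisation have valuation at least $h_\crys$. Some
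coordinate of its de Rham realisation has valuation $h_\dR$. By functoriality, $\beta_\cE$ sends the
first vector to the second multiplied by the scalar $\beta_\cO\in K^\times$. So the matrix of
$\beta_\cE$ has an entry of valuation at most $v(\beta_\cO)+h_\dR-h_\crys$. This tends to $-\infty$,
while the rank stays equal to $s$.
\end{proof}

\begin{rem}
If $k$ is finite, the matrices $G\in\mathrm M_s(\fS)$ that are nilpotent modulo $\fm$ form a compact
set. The proof shows that, for any functorial $\beta$, the function
$G\mapsto\beta_{\cV_G^\vee}\in\mathrm{GL}_s(K)$ is unbounded on this set. So for $n<a$, no functorial
comparison isomorphism varies continuously with $G$.
\end{rem}

\end{document}
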